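\documentclass[reqno]{amsart}

\usepackage{fullpage}
\usepackage{amscd,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_{p}}
\newcommand{\Zpx}{\mathbb{Z}_{p}^{\times}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\einfty}{E_{\infty}}
\newcommand{\MU}[1]{MU\langle #1 \rangle}
\newcommand{\TMF}{\mathit{TMF}}
\newcommand{\TJF}{\mathit{TJF}}
\newcommand{\Otop}{\mathcal{O}^{\mathrm{top}}}
\newcommand{\lsb}[1]{(\!(#1)\!)}
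\newcommand{\psb}[1]{[\![#1]\!]}
\newcommand{\Yhat}{\widehat{Y}}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title{Uniqueness and universality of the Jacobi orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be an open substack of a power of the universal elliptic curve,
affine and surjective over the moduli stack, and let $R_{U}$ be its
$\einfty$ ring of functions. We determine all homotopy classes of
$\einfty$ maps $\MU{2m}\to R_{U}$, for every $m\geq 1$. For topological
Jacobi forms we find that the Jacobi orientation of Ando, French, and
Ganter has exactly one $\einfty$ refinement, and that no other $\einfty$
orientation specializes to both the Todd genus and the top Chern number.
We also show that it is universal: every $\einfty$ map $MSU\to R_{U}$
whose genus is invariant under flops is pulled back from it.
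\end{abstract}

\maketitle

\section{Introduction}

The two-variable elliptic genus is the genus with Hirzebruch series
\begin{equation}\label{eq:two-var}
 \frac{x\,\sigma (x+z)}{\sigma (x)\sigma (z)},
\end{equation}
where $\sigma$ is the theta function recalled in \S\ref{sec:sigma}. The
main theorem of Ando, French, and Ganter \cite{AFG} explains why, on
$SU$-manifolds, it is a Jacobi form. They attach to each elliptic
spectrum $(E,C,\gamma)$ a map of ring spectra
\[
 J_{(E,C,\gamma)}: MSU\to E\otimes_{\pi_{0}E}\Gamma (\mathcal{O}_{C\setminus 0}),
\]
the \emph{Jacobi orientation}. It is natural in the elliptic spectrum, and
for the Tate curve it expands to \eqref{eq:two-var}.

Later work has given this orientation more structure. Let $\E\to\M$ be the
universal elliptic curve. It carries a sheaf $\Otop$ of $\einfty$ rings
\cite{Lurie}, and
\[
 \TJF=\Gamma (\E\setminus 0,\Otop)
\]
is the spectrum of topological Jacobi forms, written $\TJF_{\infty}$ by
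Bauer and Meier \cite{BM}. Lin and Yamashita \cite{LY} lifted the Jacobi
orientation to a ring map $MSU\to\TJF$, and Bauer and Yamashita \cite{BY}
proved a surjectivity theorem for it. Carmeli and Luecke \cite{CL} showed
that its expansion at $z=0$ is $\einfty$, and Hui and Luecke \cite{HuiL}
have recently constructed an $\einfty$ Jacobi orientation $MSU\to\TJF$.

These are constructions of particular orientations. As Hui and Luecke
point out, the earlier ones depend on the choice of an orientation of
$\TMF$, and there are many such choices \cite{NS}. In this paper we find
\emph{all} the $\einfty$ orientations, and we locate the Jacobi orientation
among them. Put $y=e^{z}$ and $q=e^{2\pi i\tau}$.

\begin{Theorem}\label{t-tjf}
\begin{enumerate}
\item Up to homotopy there is exactly one $\einfty$ map $J:MSU\to\TJF$
whose genus is the two-variable elliptic genus. It induces
$J_{(E,C,\gamma)}$ whenever $C$ is smooth.
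\item An $\einfty$ map $s:MSU\to\TJF$ is determined up to homotopy by the
two rational genera
\[
 M\mapsto s (M)|_{q=0,\,y=0},\qquad
 M\mapsto \lim_{z\to 0}z^{d}s (M)\qquad (d=\dim_{\C}M).
\]
It is homotopic to $J$ if and only if these are the Todd genus and the
Chern number $c_{d}[M]$.
\item The set of homotopy classes of $\einfty$ maps $MSU\to\TJF$ is in
bijection with
\[
 \{(\alpha,\beta)\in [ko,ko]\times [bsu,bsu] :
 \pi_{0}\alpha=1,\ \pi_{4}\alpha=\pi_{4}\beta\},
\]
and $J$ corresponds to the pair of identity maps.
\end{enumerate}
\end{Theorem}

Here $\pi_{i}\alpha$ and $\pi_{i}\beta$ denote degrees. The theorem is one
case of a classification which allows any number of elliptic variables,
arbitrary poles, and any of the bordism spectra $\MU{2}=MU$, $\MU{4}=MSU$,
$\MU{6},\dotsc$.

By a \emph{domain} we mean an open substack $U\subset\E^{r}$, $r\geq 1$,
such that $U\to\M$ is affine and surjective. Let $R_{U}=\Gamma (U,\Otop)$.
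A vector $\lambda\in\Z^{r}$ defines a map $z\mapsto\lambda z$ from $\E^{r}$
to $\E$. Let $N (U)$ be the finite set of $\lambda$ which vanish nowhere on
$U$, and let $N^{+} (U)$ consist of those which are \emph{positive},
meaning that the first non-zero entry is positive.

An orientation $\MU{2m}\to R_{U}$ has a Hirzebruch series, which we
normalize as
\begin{equation}\label{eq:Q}
 Q (x)=\exp\Bigl(\sum_{k\geq m}g_{k}\frac{x^{k}}{k!}\Bigr),\qquad
 g_{k}\in\pi_{2k}R_{U}\otimes\Q .
\end{equation}
Let $G_{k}$ be the Eisenstein series, and let
$P_{k} (z)=\partial_{z}^{k}\log\sigma (z)$. Call a sequence of integers
$(b_{k})_{k\geq m}$ a \emph{Kummer sequence} if, for every prime $p$, we
have $b_{k}=\int t^{k}d\mu_{p}$ for some $\Z_{p}$-valued measure $\mu_{p}$
on $\Zpx$. Call a sequence of integers $(a_{k})$, indexed by the even
$k\geq m$, \emph{unital} if the same holds with measures of total mass $1$
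on $\Zpx/\{\pm 1\}$. We put $a_{k}=0$ for odd $k$.

\begin{Theorem}\label{t-class}
Let $U$ be a domain and let $m\geq 1$. The formula
\begin{equation}\label{eq:gk}
 g_{k}=2a_{k}G_{k}+\sum_{\lambda\in N^{+} (U)}b_{k}^{\lambda}P_{k} (\lambda z)
\end{equation}
gives a bijection between homotopy classes of $\einfty$ maps
$\MU{2m}\to R_{U}$ and families consisting of a unital sequence $a$ and
Kummer sequences $b^{\lambda}$, subject to
\begin{equation}\label{eq:anomaly}
 a_{2}=\sum_{\lambda}b_{2}^{\lambda}\quad\text{if }m\leq 2,\qquad\qquad
 \sum_{\lambda}b_{1}^{\lambda}\lambda=0\quad\text{if }m=1.
\end{equation}
\end{Theorem}

In particular the $g_{k}$ are holomorphic at the cusp, and have poles only
where some $\lambda z$ vanishes. Neither property is imposed by $R_{U}$.

Each $\lambda\in N (U)$ gives an $\einfty$ map $\TJF\to R_{U}$, and so an
orientation $\lambda^{*}J$. Let $\widetilde{U}\subset\C^{r}\times\mathfrak{h}$
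be the set of $(z,\tau)$ lying over $U$. Say that an orientation is
\emph{convergent} if $Q$ is the Taylor series of a function holomorphic
near $\{0\}\times\widetilde{U}$. Say that it is \emph{uniformly convergent}
if in addition, for each $\tau$, the radius of convergence has a positive
lower bound independent of $z$.

\begin{Theorem}\label{t-univ}
Let $U$ be a domain. There is an $\einfty$ map $MSU\to R_{U}$ if and only
if $N (U)$ is not empty. For such a map $s$ the following are equivalent.
\begin{enumerate}
\item $s\simeq\lambda^{*}J$ for some $\lambda\in N (U)$, which is then unique.
\item $s$ is uniformly convergent.
\item The genus of $s$ vanishes on the ideal of $SU$-flops of
\cite[\S6]{Totaro}.
\end{enumerate}
None of the maps $\lambda^{*}J$ extends to an $\einfty$ map $MU\to R_{U}$.
\end{Theorem}

For $r=1$ this says that $\E\setminus 0$ contains every domain which admits
an $\einfty$ $SU$-orientation. So the pole at the origin in the theorem of
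\cite{AFG} is forced.

We use the obstruction theory of Ando, Hopkins, and Rezk \cite{AHR} and
Rezk's formula for the logarithm \cite{Rezk}. For modular forms, with and
without level structure, this method has been pursued in
\cite{NS,Wilson,Absmeier}. For uniqueness when $m=1$ we quote Senger
\cite{Senger}. The measure whose moments are derivatives of $\wp$ goes back
to Katz \cite{Katz}, and Luecke and Peterson \cite{LP} derived congruences
for these derivatives from the orientation of \cite{CL}.

The elliptic variables require two further steps. In \S\ref{sec:hecke} we
solve the relevant Hecke equation among all meromorphic Jacobi forms of
index zero. In \S\ref{sec:units} we compute the logarithms of $R_{U}$ by
evaluating at torsion points. Theorem \ref{t-class} is proved in
\S\ref{sec:class}, and the other two theorems in \S\ref{sec:jacobi}. We do
not assume the existence of any orientation of $\TMF$ or $\TJF$. Our
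results concern smooth curves: we do not treat the singular cubics which
are also allowed in \cite{AFG}.

\section{Notation}

\subsection{The sigma function}\label{sec:sigma}

We write complex elliptic curves as $\C/\Lambda$, with
$\Lambda=2\pi i (\Z+\tau\Z)$, and trivialize the bundle $\omega$ of
invariant differentials by $dz$. Put
\[
 \sigma (z)=(y^{1/2}-y^{-1/2})\prod_{n\geq 1}
 \frac{(1-q^{n}y) (1-q^{n}y^{-1})}{(1-q^{n})^{2}}.
\]
Then $\log (x/\sigma (x))=\sum 2G_{k}x^{k}/k!$, where $G_{k}=0$ for odd $k$.
With $D=y\,\partial/\partial y$ we have
\begin{align}
 G_{k}&=-\frac{B_{k}}{2k}+\sum_{n,d\geq 1}d^{k-1}q^{nd}\qquad (k\text{ even}),
 \label{eq:G}\\
 P_{k}&=-\frac{\delta_{k,1}}{2}-D^{k-1}\frac{y}{1-y}
 -\sum_{n,d\geq 1}d^{k-1}\bigl(y^{d}+(-1)^{k}y^{-d}\bigr)q^{nd}.\label{eq:P}
\end{align}
We take $B_{1}=-1/2$. In terms of the Weierstrass functions $\zeta_{W}$ and
$\wp$,
\begin{equation}\label{eq:wp}
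 P_{1}=\zeta_{W}-2G_{2}z,\qquad P_{2}=-\wp-2G_{2},\qquad
 P_{k}=-\wp^{(k-2)}\quad (k\geq 3).
\end{equation}
Moreover $P_{k} (-z)=(-1)^{k}P_{k} (z)$ and
$P_{1} (z+2\pi i\tau)=P_{1} (z)-1$.

\subsection{Divisors}

Fix a domain $U$ and write $R=R_{U}$. Then $\pi_{*}R\otimes\Q$ is even, and
$\pi_{2k}R\otimes\Q=H^{0} (U_{\Q},\omega^{k})$.

If $\nu\in\Z^{r}$ is primitive and positive and $j\geq 1$, let
$D_{j\nu}\subset\E^{r}_{\C}$ be the locus where $\nu z$ has exact order $j$.
These are distinct irreducible divisors, so only finitely many of them miss
$U$. Let $S (U)$ be the finite set of positive $\lambda$ such that
$D_{j\lambda}$ misses $U$ for some $j\geq 1$. It contains $N^{+} (U)$.

Near a general point of $D_{j\nu}$, let $w$ be the difference between
$\nu z$ and the nearby point of order $j$. The principal part of
$\sum_{\lambda>0}b^{\lambda}P_{k} (\lambda z)$ there is
\begin{equation}\label{eq:pole}
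 (-1)^{k-1} (k-1)!\,w^{-k}\sum_{j\mid n}n^{-k}b^{n\nu}.
\end{equation}

\subsection{Large sets}

If $\Omega$ is an infinite set, call a subset of $\Omega^{r}$ \emph{large}
if it contains $(t_{1},\dotsc,t_{r})$ whenever each $t_{i}$ avoids a finite
set depending on $t_{1},\dotsc,t_{i-1}$. Finite intersections of large sets
are large. Suppose $\Omega$ consists of rational points of a geometrically
irreducible curve $C$. By induction on $r$, large sets are Zariski dense in
$C^{r}$, and every non-empty open subset of $C^{r}$ contains a large set.

\subsection{Moments}

Fix a prime $p$. Let $W=W (\Fbar)$, and let $A$ be the $p$-completion of
$W\lsb{q}$. Let $\varphi:A\to A$ be given by Frobenius on $W$ and by
$q\mapsto q^{p}$. For a sequence $(h_{k})_{k\geq m}$ in $A[1/p]$ put
\[
 h_{k}^{*}=h_{k}-p^{k-1}\varphi (h_{k}).
\]
We say that $(h_{k})$ is \emph{$p$-Kummer} if $\sum c_{k}h_{k}\in A$ for
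every polynomial $\sum_{k\geq m}c_{k}t^{k}\in\Q_{p}[t]$ which maps $\Zpx$ to
$\Z_{p}$. Since $t^{m}\Q_{p}[t]$ is dense in the continuous functions on
any compact subset of $\Z_{p}\setminus 0$, this says that the $h_{k}$ are
the moments of a unique $A$-valued measure on $\Zpx$. The condition can be
tested on each coefficient of $q$. It is preserved by $A$-linear
combinations, termwise products, and termwise $p$-adic limits.

\section{The Hecke equation}\label{sec:hecke}

If $f$ is a rational section of $\omega^{k}$ over $\E^{r}_{\Q}$, define
\begin{equation}\label{eq:H}
 (H_{p}f) (C,z)=f (C,z)-\frac{1}{p}\sum_{|F|=p}\phi_{F}^{*}f (C/F,\phi_{F}z)
 +\frac{1}{p}[p]^{*}f (C,pz).
\end{equation}
Here $F$ runs over the subgroups of order $p$, the map $\phi_{F}:C\to C/F$
is the quotient, and the stars denote pull-back of invariant differentials.

\begin{Proposition}\label{t-hecke}
Let $k\geq 1$. The rational sections $f$ of $\omega^{k}$ with $H_{p}f=0$
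for all $p$ are the finite sums
\begin{equation}\label{eq:sol}
 2aG_{k}+\sum_{\lambda>0}b^{\lambda}P_{k} (\lambda z),\qquad a,b^{\lambda}\in\Q,
\end{equation}
where $a=0$ if $k$ is odd, $a=\sum b^{\lambda}$ if $k=2$, and
$\sum b^{\lambda}\lambda=0$ if $k=1$. The coefficients are determined by
$f$. If $f$ is regular on $U_{\Q}$, then $b^{\lambda}=0$ unless
$\lambda\in S (U)$.
\end{Proposition}

\begin{proof}
Any $f$ is a quotient of polynomials in $G_{4}$, $G_{6}$, $\wp (z_{i})$,
$\wp' (z_{i})$. So for some non-zero Laurent polynomial $\delta$ in
$y=(y_{1},\dotsc,y_{r})$ it has an expansion
\[
 f=\sum f_{n} (y)q^{n}\in\Q[y^{\pm 1},\delta^{-1}]\lsb{q}.
\]
The lattices containing $\Lambda$ with index $p$ are those with parameter
$(\tau+j)/p$, $0\leq j<p$, together with $p^{-1}$ times the lattice with
parameter $p\tau$. It follows that the coefficient of $q^{n}$ in $H_{p}f$
is $f'_{n}-f'_{pn}$, where
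\[
 f'_{n} (y)=f_{n} (y)-p^{k-1}f_{n/p} (y^{p}),
\]
and $f_{n/p}=0$ if $p\nmid n$. By \eqref{eq:G} and \eqref{eq:P}, every sum
\eqref{eq:sol} satisfies $f'_{pn}=f'_{n}$. Under the stated conditions it
is a rational section of $\omega^{k}$, by \eqref{eq:wp} and the addition
formula for $\zeta_{W}$.

Conversely, suppose that $f'_{pn}=f'_{n}$ for all $p$ and $n$. Since the
expansion is bounded below, $f'_{n}=0$ for $n<0$. If $n<0$ were minimal
with $f_{n}\neq 0$, we would have $f'_{pn}\neq 0$. So $f_{n}=0$ for $n<0$.
For $n>0$ the relations determine all $f_{n}$ from $f_{1}$, and in
particular
\[
 p^{k-1}f_{1} (y^{p})=f_{p} (y)-f_{1} (y).
\]
If $f_{1}$ had a pole in $(\C^{\times})^{r}$, then $\delta$ would therefore
vanish on a coset of $\mu_{p}^{r}$ for every $p$. This is impossible for
large $p$, so $f_{1}$ is a Laurent polynomial. The automorphism $-1$ gives
$f_{1} (y^{-1})=(-1)^{k}f_{1} (y)$, and so we can write uniquely
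\begin{equation}\label{eq:f1}
 f_{1}=2a-\sum_{\lambda>0}b^{\lambda}\bigl(y^{\lambda}+(-1)^{k}y^{-\lambda}\bigr),
\end{equation}
with $a=0$ if $k$ is odd.

The sum \eqref{eq:sol} has the same coefficient of $q$, so its difference
from $f$ is a rational function $h (y)$, independent of $q$. Translating
$z$ by $2\pi i\tau\nu$, for $\nu\in\Z^{r}$, gives
\[
 h (q^{\nu}y)-h (y)=\pm\delta_{k,1}\sum b^{\lambda}\langle\lambda,\nu\rangle .
\]
This is an identity of rational functions in $q$ and $y$. Setting $q=1$
shows that the right side is zero, and then $h$ is constant. If $k\neq 2$,
then $h$ is a modular form of weight $k>0$, so $h=0$. If $k=2$, then $h$
and $2 (a-\sum b^{\lambda})G_{2}$ combine to a holomorphic modular form of
weight $2$, so both vanish.

Finally, if $b^{\lambda}\neq 0$, choose $j$ maximal with
$b^{j\lambda}\neq 0$. By \eqref{eq:pole}, $f$ has a pole along
$D_{j\lambda}$.
\end{proof}

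\section{Units and orientations}\label{sec:units}

\subsection{The obstruction theory}

We recall what we need from \cite{ABGHR,AHR,Rezk}. Let $X=\Sigma^{2m}ku$,
and write $sl_{1}$ for the connected cover of the spectrum of units. For a
spectrum $Y$ under $sl_{1}S$, let $\Or (Y)$ be the space of null-homotopies
of
\[
 \Sigma^{-1}X\xrightarrow{j}sl_{1}S\to Y.
\]
The functor $\Or$ preserves limits. If $\Or (Y)$ is not empty, it is a
torsor for the space of maps $X\to Y$.

\begin{enumerate}
\item[(O1)] For an $\einfty$ ring $B$, the space of $\einfty$ maps
$\MU{2m}\to B$ is $\Or (sl_{1}B)$.

\item[(O2)] The cofiber of $j$ is rationally $X$. Evaluation on the Bott
generators therefore gives a natural map
$\pi_{0}\Or (Y)\to\prod_{k\geq m}\pi_{2k}Y\otimes\Q$, which is bijective if
$Y$ is rational. With a fixed choice of signs, for $Y=sl_{1}B$ it gives the
sequence $(g_{k})$ of \eqref{eq:Q} \cite[\S3]{AHR}. We call the image of a
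point its \emph{characteristic sequence}.

\item[(O3)] For $n\geq 1$ the Bousfield--Kuhn functor gives a natural
equivalence $L_{K (n)}sl_{1}B\simeq L_{K (n)}B$, and so a map
$\ell_{n}:sl_{1}B\to L_{K (n)}B$. On positive even homotopy groups we have
$\ell_{1}=1-\psi/p$ if $B$ is $K (1)$-local and torsion-free. If $B$ is a
Morava $E$-theory of height $2$ with formal group $G$, then
\[
 \ell_{2}=1-\frac{1}{p}\sum_{|F|=p}\psi_{F}+\frac{1}{p}\psi_{G[p]},
\]
where $\psi_{F}$ is the power operation attached to $F\subset G$
\cite[1.9, 1.11, 1.12]{Rezk}.

\item[(O4)] If $B$ is $E (2)$-local, the fiber of $sl_{1}B\to L_{2}sl_{1}B$
has torsion homotopy groups, which vanish above degree $2$
\cite[Theorem 4.11]{AHR}.
\end{enumerate}

We also use that $\TMF$-modules are the same as quasi-coherent sheaves on
$(\M,\Otop)$, and that $\TMF[1/n]\to\TMF (n)$ is a Galois extension with
group $GL_{2} (\Z/n)$ \cite{MM}. Given $p$, take $n=3$, or $n=4$ if $p=3$.
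For a $p$-local $\TMF$-module $M$ put $M'=M\wedge_{\TMF}\TMF (n)$. This
construction commutes with $p$-completion and $K (2)$-localization. The map
$M\to M'$ is split injective if $p\geq 5$, and is always so rationally.

The spectrum $(R_{(p)})'$ is the ring of functions on a smooth affine
$\Z_{(p)}$-scheme, and is even and Landweber exact. Its $K (2)$-localization
is its completion along the supersingular locus. Hence
\begin{equation}\label{eq:even}
 \begin{gathered}
 \text{$R^{\wedge}_{p}$ and $L_{K (2)}R$ are rationally even,}\\
 \text{and are even and torsion-free if $p\geq 5$.}
 \end{gathered}
\end{equation}

\subsection{Height one}

Let $T=C\eta\wedge S/p$. Call a $K (1)$-local spectrum $M$ \emph{good} if
$\pi_{*} (M\wedge T)$ is even. Then $M\wedge C\eta$, being $p$-complete, is
even and torsion-free. So $M$ is rationally even, and for odd $p$ it is
even and torsion-free.

\begin{Lemma}\label{t-good}
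If $M$ is good, then $[\Sigma^{i}X,M]=0$ for odd $i$, and a map $X\to M$
which is zero on rational homotopy is null. Thus if $M$ lies under
$sl_{1}S$, the space $\Or (M)$ is not empty, its components are simply
connected, and they are distinguished by their characteristic sequences.
\end{Lemma}

\begin{proof}
The map $Q\CP^{\infty}\to BU$ has a section \cite{Segal}. Applying the
Bousfield--Kuhn functor, we see that $\Sigma^{2m-2}\CP^{\infty}\to X$ has a
section $K (1)$-locally. So it suffices to prove the first two assertions
with $X$ replaced by an even suspension of $\CP^{\infty}$. Now
$\CP^{2n}/\CP^{2n-2}\simeq\Sigma^{4n-2}C\eta$. By induction the groups
$\widetilde{M}^{*} (\CP^{2n})$ are even and torsion-free, and the
restriction maps between them are surjective. Hence
$\widetilde{M}^{*} (\CP^{\infty})$ is even and embeds in
$\lim_{n} (\widetilde{M}^{*} (\CP^{2n})\otimes\Q)$.
\end{proof}

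The Tate curve gives an $\einfty$ map $\TMF\to KU\lsb{q}$, where
$KU\psb{q}$ is the completed monoid algebra of $\mathbb{N}$
\cite[Appendix A]{HillL}. Extend scalars to $W$ and complete, to obtain a
$K (1)$-local $\einfty$ ring $K$ with $\pi_{0}K=A$. Identify $\pi_{2k}K$
with $A$ by the Bott class. Then $\psi$ acts on it as $p^{k}\varphi$, so
\begin{equation}\label{eq:ell1}
 \ell_{1} (h_{k})=h_{k}^{*}.
\end{equation}
As $K$ is a $p$-complete $KU$-algebra, the sequences induced on homotopy
groups by maps $X\to K$ are exactly the $p$-Kummer sequences
\cite[\S9]{AHR}.

Let $\mu\cong\Fbar^{\times}$ be the group of Teichm\"uller roots of unity in
$W$. Its elements are points of the Tate curve over $A$. Let $\TT_{p}$ be
the set of $\zeta\in\mu^{r}$ which lie in $U$ and satisfy
$\zeta^{\lambda}\neq 1$ for all $\lambda\in S (U)$. Both conditions can be
checked over the residue field $\Fbar\lsb{q}$ of $A$, so $\TT_{p}$ is large.
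Torsion of order prime to $p$ is \'etale, so each $\zeta\in\TT_{p}$ lifts to
the spectral curve and gives an $\einfty$ map
\[
 \ev_{\zeta}:R\to K,\qquad f\mapsto f (\zeta,q).
\]

\begin{Lemma}\label{t-K1}
The spectra $L_{K (1)}R$ and $L_{K (1)}L_{K (2)}R$ are good. The map
$\ev:L_{K (1)}R\to\prod_{\TT_{p}}K$ is injective on $\pi_{*} (-\wedge T)$,
so its cofiber is good.
\end{Lemma}

\begin{proof}
Let $M$ be $R_{(p)}$ or $L_{K (2)}R$. Since $M'$ is even and torsion-free,
so are the homotopy sheaves of $M$ on $\M$. Let $\mathcal{N}$ be the one in
degree $0$. We have $L_{K (1)}M\wedge T=v_{1}^{-1}M\wedge T$, and $C\eta$ is
a shift of the dual of $\CP^{2}$. So the homotopy sheaves of this module are
even, and are the sheaves
\[
 \mathcal{N}\otimes\I/\I^{3}\otimes\omega^{i}
\]
on the ordinary locus $\M^{\mathrm{ord}}_{\F_{p}}$, where $\I$ is the ideal
of the zero section.

These sheaves have no higher cohomology. For odd $p$ the stack
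$\M^{\mathrm{ord}}_{\F_{p}}$ is tame with affine coarse space. For $p=2$ it
is $\spec\F_{2}[j^{\pm 1}]\times B\{\pm 1\}$. In that case a coordinate $t$
satisfies $[-1] (t)\equiv t+v_{1}t^{2}\bmod t^{3}$ with $v_{1}$ a unit, so
$\I/\I^{3}$ is locally the regular representation of $\{\pm 1\}$. In both
cases the descent spectral sequence is concentrated in $H^{0}$, and
$L_{K (1)}M$ is good.

For $M=R_{(p)}$ we have identified each $\pi_{2i} (L_{K (1)}R\wedge T)$ with
the sections of a vector bundle on the integral stack
$U^{\mathrm{ord}}_{\F_{p}}$. The Tate curve over $\Fbar\lsb{q}$ is generic
and $\TT_{p}$ is large. So a section which vanishes at all points of
$\TT_{p}$ is zero.
\end{proof}

\subsection{Height two}

\begin{Lemma}\label{t-K2}
Let $k\geq 1$ and $f\in\pi_{2k}R\otimes\Q$. Then $\ell_{2}f=0$ in
$\pi_{2k}L_{K (2)}R\otimes\Q$ if and only if $H_{p}f=0$. The space
$\Or (L_{K (2)}sl_{1}R)$ is contractible, and its characteristic sequence
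is zero.
\end{Lemma}

\begin{proof}
Let $C_{0}/\Fbar$ be supersingular. Let $E$ be its Morava $E$-theory, with
maximal ideal $\mathfrak{m}\subset\pi_{0}E$ and universal deformation $C$.
Every point $z\in C_{0}^{r} (\Fbar)$ has order prime to $p$, and so lifts
uniquely to a point $\tilde{z}$ of the same order on $C^{r}$. If $z$ lies
in $U$, we get as before an $\einfty$ map $\ev_{z}:R\to E$.

These maps, for all $(C_{0},z)$, are jointly injective on
$\pi_{2k}L_{K (2)}R\otimes\Q$. Indeed this group embeds in
$\pi_{2k} (L_{K (2)}R)'\otimes\Q$, and so in a product of groups
$B^{\wedge}_{\mathfrak{m}}\otimes\Q$, where $B$ is the coordinate ring of
$U\times_{\M}\spec\pi_{0}E$. Since $B$ is flat over $\pi_{0}E$, a non-zero
element of $B^{\wedge}_{\mathfrak{m}}$ has a non-zero leading term in some
$\mathfrak{m}^{i}/\mathfrak{m}^{i+1}\otimes B/\mathfrak{m}$. Since
$B/\mathfrak{m}$ is reduced, this term is non-zero at some $z$.

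The operation $\psi_{F}$ classifies the deformation $C/F$, and acts on
$\pi_{2}E=\omega$ by pull-back along $\phi_{F}$ \cite{AHS}. It carries
$\tilde{z}$ to $\phi_{F}\tilde{z}$, because both points have order prime to
$p$ and reduce to the same Frobenius conjugate of $z$. That conjugate again
lies in $U$. Comparing (O3) with \eqref{eq:H} gives
\[
 \ev_{z} (\ell_{2}f)=(H_{p}f) (C,\tilde{z}).
\]
Over the fraction field of $\pi_{0}E$ the curve $C$ is generic, and the
points $\tilde{z}$ form a large set because $U\to\M$ is surjective. This
proves the first assertion.

The spectrum $X$ is $K (2)$-acyclic. So $\Or (L_{K (2)}sl_{1}R)$ is
contractible, and its point comes from $\Or (L_{K (2)}sl_{1}S)$. Its
characteristic sequence therefore comes from $\pi_{*}L_{K (2)}S\otimes\Q$.
The image of $\pi_{2k}L_{K (2)}S$ in $\pi_{2k}E$ is fixed by the center
$\Zpx$ of the stabilizer group, and so is zero for $k\geq 1$.
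\end{proof}

\subsection{Assembling the primes}

Put $\Yhat_{p}=L_{K (1)\vee K (2)}sl_{1}R$ and
$V=(\prod_{p}\Yhat_{p})_{\Q}$, and define $Y$ by the pull-back
\begin{equation}\label{eq:Y}
\begin{CD}
 Y @>>> \prod_{p}\Yhat_{p}\\
 @VVV @VVV\\
 (sl_{1}R)_{\Q} @>>> V.
\end{CD}
\end{equation}
The map $sl_{1}R\to Y$ is $E (2)$-localization at each prime. The ring
$R_{(p)}$ is $E (2)$-local, being a $\TMF_{(p)}$-module. By (O4), the fiber
$d$ of $sl_{1}R\to Y$ is rationally trivial and has no homotopy above
degree $2$.

\begin{Proposition}\label{t-crit}
For $(g_{k})\in\prod_{k\geq m}\pi_{2k}R\otimes\Q$, consider the following
conditions.
\begin{enumerate}
\item[(H)] $H_{p}g_{k}=0$ for all $p$ and $k$.
\item[(K)] For all $p$ and all $\zeta\in\TT_{p}$, the sequence
$(g_{k} (\zeta,q)+B_{k}/k)^{*}$ is $p$-Kummer.
\end{enumerate}
The characteristic sequence of an $\einfty$ map $\MU{2m}\to R$ satisfies
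\textup{(H)} and \textup{(K)}. Conversely, a sequence satisfying them comes
from a point of $\Or (Y)$. If $m\geq 2$, it comes from exactly one homotopy
class of $\einfty$ maps.
\end{Proposition}

\begin{proof}
The Todd orientation $MU\to KU\to K$ is $\einfty$ \cite{Joachim}, and its
characteristic sequence is $(-B_{k}/k)$. By \eqref{eq:ell1}, condition (K)
says exactly that each sequence $(\ev_{\zeta}g_{k})$ is realized in
$\Or (L_{K (1)}sl_{1}K)$. So (K) is necessary, and (H) is necessary by
Lemma \ref{t-K2}.

Assume (H) and (K), and fix $p$. Write $Y_{i}=L_{K (i)}sl_{1}R$ and
$Y_{12}=L_{K (1)}Y_{2}$, so that $\Yhat_{p}=Y_{1}\times_{Y_{12}}Y_{2}$. By
(O3) and Lemma \ref{t-K1}, $Y_{1}$ and $Y_{12}$ are good, and there is a
cofiber sequence of good spectra
\[
 Y_{1}\to Y'=\prod_{\TT_{p}}L_{K (1)}sl_{1}K\to Y''.
\]
Choose any $o\in\Or (Y_{1})$, and choose $o'\in\Or (Y')$ realizing
$(g_{k})$. The difference $o'-o:X\to Y'$ becomes rationally trivial in
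$Y''$. By Lemma \ref{t-good} it becomes null there, and so lifts to a map
$u:X\to Y_{1}$. Since $Y_{1}\to Y'$ is injective on rational homotopy,
$o+u$ realizes $(g_{k})$ in $Y_{1}$.

By (H) and Lemma \ref{t-K2}, the point of $\Or (Y_{2})$ realizes $(g_{k})$
in $Y_{2}$. The two points lie over the same component of $\Or (Y_{12})$,
by Lemma \ref{t-good}, so they glue to a point $o_{p}\in\Or (\Yhat_{p})$. As
$Y_{12}$ is rationally even, $\pi_{2k}\Yhat_{p}\otimes\Q$ embeds in
$\pi_{2k} (Y_{1}\times Y_{2})\otimes\Q$, and so $o_{p}$ realizes $(g_{k})$.
Its component is the only one which does, since the same is true in
$\Or (Y_{1})$ and the components of $\Or (Y_{12})$ are simply connected.

For $p\geq 5$ the spectra $Y_{1}$, $Y_{2}$, $Y_{12}$ are even and
torsion-free, so $\pi_{2k}\Yhat_{p}$ is torsion-free. Therefore $\pi_{2k}V$
embeds in $\prod_{p} (\pi_{2k}\Yhat_{p}\otimes\Q)$. It follows from (O2)
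that $(o_{p})$ and the rational orientation $(g_{k})$ agree in
$\pi_{0}\Or (V)$. They glue to a point of $\Or (Y)$.

Now let $m\geq 2$. The fiber of $(sl_{1}R)^{\wedge}_{p}\to\Yhat_{p}$ is
$d^{\wedge}_{p}$, which has no homotopy above degree $3$. So
$\pi_{i}\Yhat_{p}\cong\pi_{i}R^{\wedge}_{p}$ for $i\geq 5$. By
\eqref{eq:even} we get $[\Sigma X,V]=\prod_{k\geq m}\pi_{2k+1}V=0$, and so
the last gluing is unique as well. Finally $\Sigma^{-1}X$ is $2$-connected,
so the space of maps $\Sigma^{-1}X\to d$ is contractible, and
$\Or (sl_{1}R)\simeq\Or (Y)$.
\end{proof}

\section{The classification}\label{sec:class}

\subsection{The congruences}

\begin{Lemma}\label{t-cong}
\begin{enumerate}
\item If $1\neq\xi\in\mu$, then $(P_{k} (\xi,q)^{*})_{k\geq 1}$ is
$p$-Kummer.
\item Let the $a_{k}$, for even $k\geq m$, be the moments of a
$\Z_{p}$-valued measure $\alpha$ on $\Zpx/\{\pm 1\}$. Then
$(2a_{k}G_{k}+B_{k}/k)^{*}$ is $p$-Kummer if and only if $\alpha$ has total
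mass $1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In \eqref{eq:G} and \eqref{eq:P}, the star deletes the terms with $p\mid d$.
For $p\nmid d$ the sequence $(d^{k-1})$ is $p$-Kummer. So are $((-1)^{k})$
and $(2a_{k})$, the last being the moments of the measure
$h\mapsto\int (h (t)+h (-t))\,d\alpha$. Only the constant terms in $q$
remain.

In (1) the constant term is the value at $y=\xi$ of
\[
 -D^{k-1}\Bigl(\frac{y}{1-y}-\frac{y^{p}}{1-y^{p}}\Bigr)
 =-D^{k-1}\sum_{\substack{0<j<p^{n}\\ p\nmid j}}\frac{y^{j}}{1-y^{p^{n}}}
 \equiv-\sum_{\substack{0<j<p^{n}\\ p\nmid j}}\frac{j^{k-1}y^{j}}{1-y^{p^{n}}}
 \pmod{p^{n}}.
\]
Since $1-\xi^{p^{n}}$ is a unit, this is a limit of $p$-Kummer sequences.

In (2) the constant term is $c_{k}=(1-a_{k}) (1-p^{k-1})B_{k}/k$ for even
$k$, and is zero for odd $k$. Let $c\in\Zpx$ topologically generate
$\Zpx/\{\pm 1\}$. The sequence $(1-c^{k}) (1-p^{k-1})B_{k}/k$, $k\geq 1$, is
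$p$-Kummer, by Mazur's construction of the Bernoulli measure (see
\cite{Katz}). If $\alpha$ has mass $1$, then $[1]-\alpha$ lies in the
augmentation ideal of the completed group ring, which is generated by
$[1]-[c]$. So $(c_{k})$ is a termwise product of $p$-Kummer sequences.

Conversely, suppose the $c_{k}$ are $p$-integral, and take
$k=2 (p-1)p^{n}$. By the theorem of von Staudt, $a_{k}\to 1$ as
$n\to\infty$. But $a_{k}$ tends to the mass of $\alpha$.
\end{proof}

\begin{Proposition}\label{t-arith}
A sequence $(g_{k})\in\prod_{k\geq m}\pi_{2k}R\otimes\Q$ satisfies
\textup{(H)} and \textup{(K)} if and only if it is one of the sequences
listed in Theorem \ref{t-class}.
\end{Proposition}

\begin{proof}
The listed sequences are regular on $U_{\Q}$. They satisfy (H) by
Proposition \ref{t-hecke}, and (K) by Lemma \ref{t-cong}.

Suppose (H) and (K) hold. By Proposition \ref{t-hecke}, the $g_{k}$ have
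the form \eqref{eq:gk} and satisfy \eqref{eq:anomaly}, except that the
coefficients are only rational and $\lambda$ runs over $S (U)$. By
\eqref{eq:f1}, the coefficient of $q$ in (K) says that
\[
 2a_{k}-\sum_{\lambda}b_{k}^{\lambda}
 \bigl(\zeta^{\lambda}+(-1)^{k}\zeta^{-\lambda}\bigr)
\]
is $p$-Kummer for each $\zeta\in\TT_{p}$. Since $\TT_{p}$ is large, the
characters $1$ and $\zeta^{\pm\lambda}$ are linearly independent on it
modulo $p$. So we can choose finitely many $\zeta$ for which the matrix of
their values is invertible over $W$. It follows that $(2a_{k})$ and each
$(b_{k}^{\lambda})$ are $p$-Kummer, for every $p$.

The measure with moments $2a_{k}$ is invariant under $-1$, which acts freely
on $\Zpx$. So the $a_{k}$ are the moments of a $\Z_{p}$-valued measure on
$\Zpx/\{\pm 1\}$. By (K) and Lemma \ref{t-cong}, that measure has mass $1$.

It remains to show that $b^{\lambda}=0$ if $\lambda\notin N (U)$. In that
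case $U$ meets $\ker\lambda$, which is flat over $\Z$. So $U$ meets some
$D_{j\nu}$, where $\lambda$ is a multiple of $j\nu$. Choose a common
multiple $L$ of the $n$ with $n\nu\in S (U)$. By \eqref{eq:pole},
\[
 \sum_{j\mid n} (L/n)^{k}b_{k}^{n\nu}=0\qquad\text{for all }k\geq m.
\]
At a prime $p$, the $n$th term is the moment sequence of a measure
supported on $(L/n)\Zpx$. These sets are disjoint for different values of
$v_{p} (n)$, so the terms with a given value of $v_{p} (n)$ already sum to
zero. Repeating this for each prime dividing $L$ isolates each term. In
particular $b^{\lambda}=0$.
\end{proof}

Propositions \ref{t-crit} and \ref{t-arith} prove Theorem \ref{t-class} for
$m\geq 2$.

\subsection{Complex orientations}

For $m=1$ we must still prove existence and uniqueness. Since $U$ is affine
and flat over the moduli stack of formal groups \cite{MM}, the ring
$\pi_{*} (R\wedge MU)$ is even and flat over $\pi_{*}MU$. So if $R$ is
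complex orientable, it is even and Landweber exact of height at most $2$.
Its complex orientations are then determined by their Hirzebruch series.
For such a ring, Senger shows that each complex orientation has at most one
$\einfty$ refinement up to homotopy
\cite[Theorem 3.1, Example 3.2]{Senger}. This gives uniqueness.

Now let $(g_{k})_{k\geq 1}$ be one of the listed sequences. Define $\Or'$ in
the same way as $\Or$, with $X$ replaced by its bottom cell $S^{2}$. The
corresponding Thom spectrum is $C\eta$. So $\Or' (sl_{1}R)$ is the space of
extensions of the unit to a map $C\eta\to R$, and each extension has a
characteristic class in $\pi_{2}R\otimes\Q$.

\begin{Lemma}\label{t-eta}
The ring $R$ is even, and $g_{1}$ is the class of a point
$\xi\in\Or' (sl_{1}R)$.
\end{Lemma}

\begin{proof}
By the case $m=2$, $R$ is an $MSU$-algebra. The spectrum $MSU\wedge C\eta$
is a retract of $MU$ \cite[\S2]{CP}, so $R\wedge C\eta$ is a retract of
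$R\wedge MU$. Hence $R\wedge C\eta$ is even and torsion-free, and
$\pi_{*} (R\wedge T)$ embeds in $\pi_{*} (L_{K (1)}R\wedge T)$. By Lemma
\ref{t-K1}, an element of $R^{0} (C\eta)\otimes\Q$ is therefore integral as
soon as all its images in $K^{0} (C\eta)\otimes\Q$ are integral.

Let $\xi$ be the rational extension of the unit with class $g_{1}$. In $K$
the integral extensions are those with class in $\frac12+A$, by comparison
with the Todd orientation. Now
\[
 \sum b_{1}^{\lambda}\equiv\sum b_{2}^{\lambda}=a_{2}\equiv 1\pmod 2,
\]
so \eqref{eq:P} gives $g_{1} (\zeta,q)\in\frac12+A$. Thus
$\xi\in R^{0} (C\eta)$.

The restriction of $\xi$ to $S^{0}$ is $1+t$ with $t$ torsion. The element
$t$ vanishes in $\pi_{0} (R\wedge C\eta)$, so it is a multiple of $\eta$ and
is nilpotent. Since $\eta (1+t)=0$, we get $\eta=0$ in $\pi_{*}R$, and
$t=0$. So $R$ is a retract of $R\wedge C\eta$, and is even.
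\end{proof}

It follows that $R$ is complex orientable and Landweber exact. So at every
prime $Y_{1}$, $Y_{2}$, $Y_{12}$ are even and torsion-free, and
$\pi_{2}\Yhat_{p}$ is torsion-free.

Let $o\in\Or (Y)$ be given by Proposition \ref{t-crit}. Its restriction to
$\Or' (Y)$ differs from $\xi$ by a torsion element of $\pi_{2}Y$. This
element vanishes in $\prod\Yhat_{p}$ and in $(sl_{1}R)_{\Q}$, so by
\eqref{eq:Y} it comes from a map $S^{2}\to\Sigma^{-1}V$. Since $V$ is
rational, that map extends over $X$, and we use the extension to correct
$o$. The characteristic sequence does not change, because
$\Sigma^{-1}V\to Y\to (sl_{1}R)_{\Q}$ is null. So we may suppose that $o$
restricts to $\xi$.

The obstruction to lifting $o$ to $\Or (sl_{1}R)$ is a map
$\Sigma^{-1}X\to d$. It is null on the bottom cell $S^{1}$, because $\xi$
lifts. The quotient $\Sigma^{-1}X/S^{1}$ is $2$-connected and $d$ has no
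homotopy above degree $2$, so the obstruction vanishes. This completes the
proof of Theorem \ref{t-class}. \qed

\section{The Jacobi orientation}\label{sec:jacobi}

\subsection{Orientations of topological Jacobi forms}

\begin{proof}[Proof of Theorem \ref{t-tjf}]
Take $U=\E\setminus 0$ and $m=2$, so that $N^{+} (U)=\{1\}$. The Dirac
measures at $1$ give $a_{k}=1$ for even $k$ and $b_{k}=1$ for all $k$. Let
$J$ be the corresponding orientation. By Taylor's formula its Hirzebruch
series is \eqref{eq:two-var} multiplied by $e^{-P_{1} (z)x}$, a factor which
does not affect $SU$-manifolds. Uniqueness is part of Theorem \ref{t-class}.

The map $J$ defines a $\Theta^{2}$-structure on the formal group of $\E$,
pulled back to $\E\setminus 0$. This base is flat over $\Z$, so the
structure is determined by the Hirzebruch series. It therefore agrees with
the structure $s (\E)^{\sharp}$ of \cite[\S\S6--7]{AFG}, whose pull-backs
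define the maps $J_{(E,C,\gamma)}$. This proves (1).

For a general $s$, formulas \eqref{eq:G}, \eqref{eq:P} and \eqref{eq:pole}
give
\[
 g_{k}|_{q=0,\,y=0}=-a_{k}B_{k}/k,\qquad
 \lim_{z\to 0}z^{k}g_{k}=(-1)^{k-1} (k-1)!\,b_{k}.
\]
So the two genera in (2) determine $a$ and $b$. For $J$ their Hirzebruch
series are $x/ (1-e^{-x})$ and $1+x$, up to factors $e^{cx}$. This proves
(2).

The groups $[ko,ko^{\wedge}_{p}]$ and $[bsu,bsu^{\wedge}_{p}]$ are the
groups of measures on $\Zpx/\{\pm 1\}$ and on $\Zpx$, and a measure acts on
$\pi_{2k}\otimes\Q$ by its $k$th moment \cite[\S9]{AHR}. By the arithmetic
square, unital sequences are the self-maps of $ko$ of degree $1$ on
$\pi_{0}$, and Kummer sequences are the self-maps of $bsu$. The condition
$a_{2}=b_{2}$ compares the degrees on $\pi_{4}$. This proves (3).
\end{proof}

\begin{Remark}
The uniqueness cannot be strengthened in either of two natural ways.

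First, no finite set of manifolds distinguishes $J$. Kummer sequences are
the homomorphisms to $\Z$ from the group of polynomials in $t^{m}\Q[t]$
which map $\Zpx$ to $\Z_{p}$ for all $p$. By Lagrange interpolation this
group is finitely generated in each bounded range of degrees, so it has a
basis with one element in each degree $\geq m$. Hence for each $n\geq 2$
there are uncountably many Kummer sequences with $b_{2}=\dotsb=b_{n}=1$.
Compare \cite{NS}.

Second, the component of $J$ is not contractible. Its second homotopy group
is $[\Sigma^{6}ku,sl_{1}\TJF]$, which acts simply transitively on the
uncountable set given by Theorem \ref{t-class} for $m=3$.
\end{Remark}

\subsection{Convergent orientations}

The next argument is modeled on P\'olya's theorem on integer-valued entire
functions \cite{Polya}.

\begin{Lemma}\label{t-polya}
If $(b_{k})_{k\geq m}$ is a Kummer sequence and $|b_{k}|\leq c^{k}$ for some
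constant $c$, then $b_{k}=n_{+}+(-1)^{k}n_{-}$ for some integers $n_{\pm}$.
\end{Lemma}

\begin{proof}
Define a linear map $\mathcal{L}:\Q[t]\to\Q$ by $\mathcal{L} (t^{i})=b_{m+i}$.
The polynomials $h_{n}=\binom{t+\lfloor n/2\rfloor}{n}$ are integer-valued,
so $\mathcal{L} (h_{n})\in\Z$. On the other hand
\[
 |\mathcal{L} (h_{n})|\leq\frac{c^{m}}{n!}\prod_{h_{n} (i)=0} (c+|i|),
\]
which is at most $2^{-n}$ times a polynomial in $n$. So
$\mathcal{L} (h_{n})=0$ for all $n\geq n_{0}$, say. These $h_{n}$ span the
ideal generated by $h_{n_{0}}$. Hence $\mathcal{L} (h)=\sum c_{i}h (i)$, a
finite sum over integers $i$.

For each $p$, the functional $\mathcal{L}$ is given by a $\Z_{p}$-valued
measure supported on $\Zpx$. So $c_{i}\in\Z_{p}$, and $c_{i}=0$ if
$p\mid i$. Only $i=\pm 1$ can occur, with integer coefficients.
\end{proof}

\begin{Proposition}\label{t-conv}
The homotopy classes of convergent $\einfty$ maps $\MU{2m}\to R_{U}$
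correspond to the functions $n:N (U)\to\Z$ such that $\sum n_{\lambda}=1$ if
$m\leq 2$, and $\sum n_{\lambda}\lambda=0$ if $m=1$. Up to the exponential
of a polynomial in $x$ of degree less than $m$, the Hirzebruch series is
\begin{equation}\label{eq:conv}
 \frac{x}{\sigma (x)}\prod_{\lambda\in N (U)}
 \Bigl(\frac{\sigma (x+\lambda z)}{\sigma (\lambda z)}\Bigr)^{n_{\lambda}}.
\end{equation}
\end{Proposition}

\begin{proof}
The series \eqref{eq:conv} is convergent. It has $a_{k}=1$ for even $k$, and
$b_{k}^{\lambda}=n_{\lambda}+(-1)^{k}n_{-\lambda}$, and the conditions on
$n$ are \eqref{eq:anomaly}. So it is realized, by Theorem \ref{t-class}.

Conversely, for a convergent orientation we have $|g_{k}|\leq k!\,c^{k}$ on
each compact subset of $\widetilde{U}$, with $c$ depending on the subset.
Apply Cauchy's formula on a small circle around a general point of
$D_{j\nu}$. By \eqref{eq:pole}, $\sum_{j\mid n}n^{-k}b_{k}^{n\nu}$ grows at
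most exponentially in $k$. By descending induction on $j$, so does each
$b_{k}^{j\nu}$.

Subtracting the terms $b_{k}^{\lambda}P_{k} (\lambda z)$, we find that
$|a_{k}G_{k}|\leq k!\,c^{k}$ on compact subsets of $\mathfrak{h}$. Averaging
over a circle $|q|=\epsilon$ gives the same bound for $a_{k}B_{k}/2k$. Since
$|B_{k}|\geq 2\,k!/ (2\pi)^{k}$ for even $k$, the $a_{k}$ also grow at most
exponentially.

Now apply Lemma \ref{t-polya} to each $b^{\lambda}$ and to $(2a_{k})$. The
$b^{\lambda}$ have the required form. The $a_{k}$ are constant for even $k$,
and the constant is the total mass, which is $1$.
\end{proof}

\begin{Example}
On $\E\setminus\E[2]$ we may take $n_{1}=2$ and $n_{2}=-1$. This gives an
$\einfty$ complex orientation with Hirzebruch series
\[
 \frac{x\,\sigma (x+z)^{2}\sigma (2z)}{\sigma (x)\sigma (x+2z)\sigma (z)^{2}}.
\]
\end{Example}

\subsection{The universal property}

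\begin{proof}[Proof of Theorem \ref{t-univ}]
In a unital sequence $a_{2}$ is odd. So \eqref{eq:anomaly} has no solution
if $N (U)$ is empty. Otherwise $\lambda^{*}J$ is an orientation. It is the
case of Proposition \ref{t-conv} in which $n_{\lambda}=1$ and all other
values of $n$ are zero, and so it determines $\lambda$.

The moments of degree $\geq 2$ of a measure on $\Zpx$ determine its first
moment. So for an extension of $\lambda^{*}J$ over $MU$, the second sum in
\eqref{eq:anomaly} would equal $\lambda\neq 0$. This proves the last
assertion.

Clearly (1) implies (2). Suppose (2) holds, so that the series is
\eqref{eq:conv} with $\sum n_{\lambda}=1$. If some $n_{\lambda}$ were
negative, then for general small $z$ there would be a pole at
$x=-\lambda z$, arbitrarily near $0$. So all $n_{\lambda}\geq 0$, and (1)
follows.

Totaro proved that the ideal of $SU$-flops in $\pi_{*}MSU[1/2]$ is the
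kernel of the two-variable genus \cite[\S6]{Totaro}. So (1) implies (3).
Moreover (3) implies that every polynomial relation among the $g_{k}$ of
$J$ holds among the $g_{k}$ of $s$. We apply this to H\"ohn's differential
equation \cite{Hohn}.

Put $u=1/x-Q'/Q$. For $J$ we have $u=P_{1} (x)-P_{1} (x+z)+P_{1} (z)$, an
elliptic function with two simple poles, of residues $\pm 1$. So $v=1/u$
satisfies
\begin{equation}\label{eq:ode}
 (v')^{2}=1+e_{1}v+e_{2}v^{2}+e_{3}v^{3}+e_{4}v^{4},\qquad
 v (0)=0,\quad v' (0)=1.
\end{equation}
Comparison of the first few coefficients expresses the $e_{i}$ as
polynomials in the $g_{k}$. If (3) holds, then \eqref{eq:ode} therefore
holds for $s$, with coefficients holomorphic on $\widetilde{U}$. Hence $s$
is convergent, and by Proposition \ref{t-conv}
\[
 u=P_{1} (x)-\sum n_{\lambda}\bigl(P_{1} (x+\lambda z)-P_{1} (\lambda z)\bigr).
\]
This function is elliptic in $x$, since $\sum n_{\lambda}=1$.

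Choose $(z,\tau)\in\widetilde{U}$ so that $\lambda z$ is not torsion for any
$\lambda\neq 0$. By \eqref{eq:ode}, all residues of $u$ are $\pm 1$. By
uniqueness of solutions, two poles with the same residue differ by a period
of $u$. A period permutes the finitely many poles in $\C/\Lambda$, and so is
torsion. By the choice of $z$, the two poles coincide. Thus $u$ has just one
pole other than $0$, and (1) holds.
\end{proof}

\end{document}
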